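\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hsc}{Hitting Set Conjecture}
\newtheorem*{foc}{Find-OV Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Conditional Hardness of Approximate\\ Earth Mover Distance Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two sets of $n$ points in $\mathbb{R}^d$, the Earth Mover Distance (EMD) matching problem asks for a perfect matching between them of least total Euclidean length. A $(1+\epsilon)$-approximate matching can be found in time roughly $n\epsilon^{-O(d)}$, and also in time $n^{2-\Omega(\epsilon^2)}$. The known quadratic lower bound, proved by Rohatgi under the Hitting Set Conjecture, needs $\epsilon=n^{-\Omega(1)}$ and $d=\omega(\log n)$.

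We show that the shapes of both running times are unavoidable, and we identify the exact assumption on which this depends:
\begin{itemize}
\item Under the Hitting Set Conjecture, for every $\delta>0$ there is a \emph{constant} $\epsilon>0$ such that a $(1+\epsilon)$-approximate EMD matching cannot be found in $O(n^{2-\delta})$ time, even for Boolean points in $O(\log n)$ dimensions.
\item More generally, the same bound holds whenever $d\ge C$, $1/\epsilon\ge C$ and $(1/\epsilon)^d\ge n^C$, where $C$ depends only on $\delta$. Hence a factor $\epsilon^{-\Omega(d)}$ is necessary in every approximation scheme whose dependence on $n$ is $n^{2-\delta}$.
\item Both results follow from a weaker conjecture, on finding all but $\sqrt n$ of the vectors that have an orthogonal partner, and the first is \emph{equivalent} to it.
\end{itemize}
\end{abstract}

\section{Introduction}

The \emph{Earth Mover Distance (EMD)} between two $n$-point sets $A,B\subseteq\mathbb{R}^d$ is the smallest total Euclidean length of a perfect matching between $A$ and $B$. It is a standard way to compare distributions in vision, graphics and machine learning, where one often needs the correspondence as well as its cost. In \emph{$(1+\epsilon)$-approximate EMD matching}, the task is to output a perfect matching whose length is at most $1+\epsilon$ times the optimum. The \emph{asymmetric} variant allows $|A|\le|B|$ and asks for an injection, so it is at least as hard.

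Two kinds of approximation schemes are known. The first kind is nearly linear in $n$ but pays a factor $\epsilon^{-O(d)}$ \cite{KNP19,FL23}. For growing $d$, one obtains time $(n\epsilon^{-O(d)})^{1+o(1)}$ by running a minimum cost flow algorithm \cite{CKL22} on a spanner \cite{HM06}. The second kind works in high dimensions, but its exponent tends to $2$ as $\epsilon$ tends to $0$. Andoni and Zhang \cite{AZ23} obtain time $n^{2-\Omega(\epsilon^2)}$, again from a flow in a spanner. Beretta, Cohen-Addad, Jayaram and Waingarten \cite{BCJW25} estimate the cost in time $n^{2-\tilde\Omega(\epsilon^{1/3})}$ by a reduction to closest pair.

The lower bounds are much weaker. Rohatgi \cite{Roh19} showed that exact EMD needs $n^{2-o(1)}$ time in $2^{O(\log^* n)}$ dimensions under the Orthogonal Vectors Conjecture. His reduction starts from closest pair, so the recent theorem of Saha, Xu and Ye \cite{SXY26} lowers the dimension to $\omega(1)$. For approximate EMD matching in $\omega(\log n)$ dimensions, he proved quadratic hardness under the Hitting Set Conjecture when $\epsilon=n^{-\Omega(1)}$, and in the asymmetric case when $\epsilon=1/\omega(\log n)$. To our knowledge these two bounds have not been improved. They are consistent with, say, an $n^{1+o(1)}2^{1/\epsilon}$ time algorithm for every subpolynomial dimension. Nearly quadratic lower bounds with constant error are known for general metrics accessed by queries \cite{ABRR25}, but those do not apply to explicitly given Euclidean points.

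\subsection{Our Results}

We prove hardness for constant $\epsilon$, extend it to a trade-off between dimension and accuracy, and then prove a converse.

\subsubsection{Hardness across dimensions and accuracies}

An instance of \emph{Hitting Set (HS)} consists of two lists $A,B$ of $n$ Boolean vectors. The question is whether some $a\in A$ has $a\cdot b\neq 0$ for all $b\in B$. The following conjecture is due to Abboud, Vassilevska Williams and Wang \cite{AVW16}. The $\omega(\log n)$-dimensional form used in \cite{Roh19} also suffices for our results (Remark~\ref{rem:forms}).

\begin{hsc}
For every $\delta>0$ there is a $c$ such that HS in $c\log n$ dimensions has no $O(n^{2-\delta})$ time randomized algorithm.
\end{hsc}

\begin{theorem}\label{thm:main}
Assume the Hitting Set Conjecture. For every $\delta>0$ there is a constant $C$ with the following property. Suppose that $d=d(n)$ and $\epsilon=\epsilon(n)$ satisfy, for all large $n$,
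\begin{equation}\label{eq:range}
d\ge C,\qquad 1/\epsilon\ge C,\qquad (1/\epsilon)^{d}\ge n^{C}.
\end{equation}
Then $(1+\epsilon)$-approximate EMD matching in $d$ dimensions cannot be solved in $O(n^{2-\delta})$ time. If $d\ge C\log n$, this holds even for points in $\{0,1\}^d$.
\end{theorem}

\begin{corollary}\label{cor:main}
Assume the Hitting Set Conjecture, and let $\delta>0$.
\begin{enumerate}
\item There is a constant $\epsilon>0$ such that $(1+\epsilon)$-approximate EMD matching in $\{0,1\}^{O(\log n)}$ cannot be solved in $O(n^{2-\delta})$ time.
\item For every $\beta>0$ there is a constant $d$ such that $(1+n^{-\beta})$-approximate EMD matching in $d$ dimensions cannot be solved in $O(n^{2-\delta})$ time.
\item There is a $\beta>0$ such that, in each sufficiently large fixed dimension $d$, no approximation scheme for EMD matching runs in $O(n^{2-\delta}\epsilon^{-\beta d})$ time.
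\end{enumerate}
\end{corollary}

The first part strengthens both approximation theorems of \cite{Roh19}. By Theorem~\ref{thm:main}, in $\omega(\log n)$ dimensions \emph{every} $\epsilon=o(1)$ requires $n^{2-o(1)}$ time. This is optimal, since every constant $\epsilon$ admits a truly subquadratic algorithm \cite{AZ23}. The last condition in \eqref{eq:range} is also needed, up to the value of $C$: when $\epsilon\le1/2$ and $(1/\epsilon)^d=n^{o(1)}$, the problem can be solved in $n^{1+o(1)}$ time.

\subsubsection{The weakest possible assumption}

The \emph{Find-OV} problem of \cite{Roh19} has the same input as HS. Let $S$ be the set of those $a\in A$ that are orthogonal to some $b\in B$. To solve Find-OV with \emph{additive error $t$} is to output a subset of $S$ that omits at most $t$ of its elements. Our proof uses only the following consequence of the Hitting Set Conjecture.

\begin{foc}
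For every $\delta>0$ there is a $c$ such that Find-OV in $c\log n$ dimensions with additive error $\sqrt n$ has no $O(n^{2-\delta})$ time randomized algorithm.
\end{foc}

This assumption cannot be weakened, and the choice of $\sqrt n$ is immaterial.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] There is a $\delta>0$ such that, for every constant $\epsilon>0$ and every dimension $d=n^{o(1)}$, $(1+\epsilon)$-approximate EMD matching can be solved in $O(n^{2-\delta})$ time.
\item[(b)] For every $\alpha\in(0,1)$ there is a $\delta>0$ such that, for every $c$, Find-OV in $c\log n$ dimensions can be solved with additive error $n^\alpha$ in $O(n^{2-\delta})$ time.
\item[(c)] The statement in (b) holds for some $\alpha\in(0,1)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:equiv} is unconditional. This matters now that the Exponential Time Hypothesis has been refuted (see \cite{MIT26}). We know of no refutation of the Orthogonal Vectors or Hitting Set Conjectures. Should the Find-OV Conjecture fail, the theorem would give a faster EMD algorithm.

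We do not prove hardness of estimating only the \emph{cost} of the matching. Nor do we derive Theorem~\ref{thm:main} from the Orthogonal Vectors Conjecture. By Theorem~\ref{thm:equiv}, that would be exactly as hard as deriving the Find-OV Conjecture from it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners,fill=blue!10,minimum height=2em,inner sep=6pt}]
\node[box] (hs) at (0,0) {HS};
\node[box] (fo) at (3.6,0) {Approx Find-OV};
\node[box] (em) at (9.6,0) {Approx EMD matching};
\draw[->] (hs) -- node[above]{\cite{Roh19}} (fo);
\draw[->] (fo) to[bend left=14] node[above]{Sections \ref{sec:encode} and \ref{sec:hard}} (em);
\draw[->] (em) to[bend left=14] node[below]{Section \ref{sec:converse}} (fo);
\end{tikzpicture}
\caption{The reductions. Each arrow points to the problem used as a subroutine.}
\label{fig:summary}
\end{figure}

Figure~\ref{fig:summary} shows the plan. The main new step is Lemma~\ref{lem:decoy}, which hides unknown orthogonal pairs among known ones.

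\section{Preliminaries}

\subsection{Conventions}

Logarithms are binary, and $\norm{\cdot}$ is the Euclidean norm. Inputs are lists, so points may repeat. Points have integer coordinates bounded by a polynomial in $n$. A dimension $d(n)$ is always at most $n^{o(1)}$ and computable in $n^{o(1)}$ time. Algorithms are randomized and succeed with probability at least $2/3$. We take $n$ to be sufficiently large in terms of all constants.

\subsection{Relevant prior work}

We use three earlier results. The first is Rubinstein's Merlin--Arthur protocol for disjointness, which is based on algebraic geometry codes.

\begin{theorem}[{\cite[Theorem 3.1]{Rub18}}]\label{thm:ma}
Let $2\le T\le r$, and let Alice and Bob hold vectors in $\{0,1\}^r$. There is a polynomial-time protocol in which Merlin sends Alice $O(r\log T/T)$ bits, Alice and Bob then toss $O(\log r)$ shared coins, Bob sends Alice $O(T\log T)$ bits, and Alice accepts or rejects. If the vectors are orthogonal, some message from Merlin makes Alice always accept. Otherwise, she rejects every message with probability at least $1/2$.
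\end{theorem}

The second compresses orthogonality into a constant number of dimensions. An \emph{$(s,D,H)$-gadget} consists of maps $\phi,\psi:\{0,1\}^s\to\{0,\dots,H\}^D$ and a set $V\subseteq\{0,\dots,H\}$ such that, for all $x,y\in\{0,1\}^s$,
\[
\phi(x)\cdot\psi(y)\le H,\qquad\text{and}\qquad x\cdot y=0\iff\phi(x)\cdot\psi(y)\in V.
\]

\begin{theorem}[{\cite[Lemma 3.1]{SXY26}}]\label{thm:sxy}
There are absolute constants $K_0,L_0,w_0$ such that a $(bL,\ w_0L,\ \lceil L^{K_0b\sqrt L}\rceil)$-gadget exists for all integers $b\ge1$ and $L\ge L_0$.
\end{theorem}

The third is needed only for the converse. Let $G$ be a connected graph on $A\cup B$ whose edges have polynomially bounded positive integer lengths $\lambda$. Write $\cost(G)$ for the minimum cost of a flow in $G$ with unit supplies on $A$ and unit demands on $B$. An \emph{optimal potential} is a function $f:A\cup B\to\mathbb{Z}$ with $|f(x)-f(y)|\le\lambda(x,y)$ on every edge and $\sum_{a\in A}f(a)-\sum_{b\in B}f(b)=\cost(G)$.

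\begin{theorem}[\cite{CKL22,BNW22}]\label{thm:flow}
If $G$ has $E$ edges, an integral minimum cost flow and an optimal potential can be computed with high probability in $E^{1+o(1)}$ time.
\end{theorem}

The flow is computed by \cite{CKL22}, and the potential by shortest paths in its residual graph \cite{BNW22}. If $\lambda$ is a metric, the flow yields a perfect matching of length at most $\cost(G)$ in $\tilde O(E)$ further time. Indeed, the flow is acyclic. We can therefore pass lists of sources along it in topological order, storing the lists in balanced trees that support splitting and concatenation.

\section{Encoding orthogonality in low dimensions}\label{sec:encode}

We first represent orthogonality in a prescribed dimension, with a gap between orthogonal and non-orthogonal pairs. To make the gap large, we allow each vector of $B$ to have several representatives.

\begin{definition}\label{def:gap}
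A \emph{gap encoding} of $(A,B)$ with dimension $k$, multiplicity $W$ and gap $\eta\in(0,1]$ consists of vectors $x(a)$ and $y(b,w)$ in $\mathbb{Z}^k$, for $a\in A$, $b\in B$ and $w\in[W]$, together with a bound $\Lambda\le n^{O(1)}$ on their squared norms, such that:
\begin{enumerate}
\item[(i)] $x(a)\cdot y(b,w)\ge0$ for all $a,b,w$;
\item[(ii)] if $a\cdot b=0$, then $x(a)\cdot y(b,w)=0$ for some $w$;
\item[(iii)] if $a\cdot b\ne0$, then $x(a)\cdot y(b,w)\ge\eta\Lambda$ for all $w$.
\end{enumerate}
\end{definition}

The gadgets of Theorem~\ref{thm:sxy} have to be constructed efficiently. We use the following version, which is proved in Appendix~\ref{app:gadget} for completeness.

\begin{lemma}\label{lem:gadget}
For every $\rho\in(0,1)$ there are constants $D$ and $s_0$ such that, for each $s\ge s_0$, an $(s,D,H)$-gadget with $2\le H\le2^{\rho s}$ can be constructed in $2^{\polylog(s)}$ time. Afterwards $\phi$, $\psi$ and membership in $V$ can be evaluated in $\poly(s)$ time.
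\end{lemma}

The encoding has two stages. Rubinstein's protocol makes each non-orthogonal pair intersect in a constant fraction of $O(\log n)$ coordinates. We then cut the coordinates into pieces and compress each piece by a gadget. A constant fraction of the pieces detect the intersection, so the gap depends on the length of a piece but not on the number of pieces.

\begin{lemma}\label{lem:encode}
For every $c\ge1$ and $\gamma\in(0,1)$ there is a constant $K$ with the following property. Given lists $A,B$ of $n$ vectors in $\{0,1\}^{c\log n}$ and an integer $k\ge K$, we can compute with high probability, in $n^{1+\gamma+o(1)}$ time, a gap encoding with dimension at most $k$, multiplicity at most $n^\gamma$, and gap at least $2^{-K}n^{-K/k}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:ma}, giving $a$ to Bob and $b$ to Alice. Choose the constant $T$ so that Merlin has at most $n^{\gamma/2}$ possible messages $\mu$. The set $\Sigma$ of Bob's messages then has constant size. Sample $R=\lceil40\log n\rceil$ independent coin sequences, and put $\ell=R|\Sigma|$.

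Define Boolean vectors $\bar x(a)$ and $\bar y(b,\mu)$ indexed by $[R]\times\Sigma$. Coordinate $(i,\sigma)$ of $\bar x(a)$ is $1$ if Bob sends $\sigma$ on the $i$th coin sequence. The same coordinate of $\bar y(b,\mu)$ is $1$ if Alice would then reject. So $\bar x(a)\cdot\bar y(b,\mu)$ counts rejections, and if $a\cdot b=0$ it vanishes for some $\mu$. If $a\cdot b\ne0$, it is below $R/4$ with probability at most $e^{-R/8}\le n^{-5}$, by Hoeffding's inequality. There are at most $n^3$ triples $(a,b,\mu)$, so with high probability
\begin{equation}\label{eq:reject}
a\cdot b\ne0\implies \bar x(a)\cdot\bar y(b,\mu)\ge R/4\quad\text{for all }\mu.
\end{equation}

Fix a constant $\rho\in(0,1)$ with $4\rho\ell\le(\gamma/2)\log n$, and take $D,s_0$ from Lemma~\ref{lem:gadget}. We will choose $K\ge2(D+1)^2$. Set
\[
s=\max\{s_0,\ \lceil2(D+1)^2\ell/k\rceil\},\qquad t=\lceil\ell/s\rceil.
\]
Then $s\le\ell$, so $t\le2\ell/s\le k/(D+1)^2$. Construct an $(s,D,H)$-gadget; this takes $n^{o(1)}$ time because $s=O(\log n)$. Pad $\bar x=\bar x(a)$ and $\bar y=\bar y(b,\mu)$ with zeros, and cut each into $t$ pieces of length $s$. For $w=(\mu,v_1,\dots,v_t)$ with all $v_j\in V$, define the concatenations
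\[
x(a)=\bigoplus_{j=1}^t\bigl(\phi(\bar x_j),1\bigr)^{\otimes2},\qquad
y(b,w)=\bigoplus_{j=1}^t\bigl(\psi(\bar y_j),-v_j\bigr)^{\otimes2}.
\]
(This use of tensor squares is from \cite{Wil18}.) The dimension is $t(D+1)^2\le k$, and the squared norms are at most $\Lambda=t(D+1)^2H^4$. Moreover,
\[
x(a)\cdot y(b,w)=\sum_{j=1}^t\bigl(\phi(\bar x_j)\cdot\psi(\bar y_j)-v_j\bigr)^2 .
\]

Property (i) is immediate. For (ii), take a message $\mu$ that is always accepted, and put $v_j=\phi(\bar x_j)\cdot\psi(\bar y_j)\in V$. For (iii), by \eqref{eq:reject} at least $R/(4s)\ge t/(8|\Sigma|)$ pieces have $\bar x_j\cdot\bar y_j\neq0$. Each of them has $\phi(\bar x_j)\cdot\psi(\bar y_j)\notin V$, and so contributes at least $1$ to the sum. We obtain the gap
\[
\eta=\frac1{8|\Sigma|(D+1)^2H^4}.
\]
Since $H\le2^s$ and $s=O(1+(\log n)/k)$, this is at least $2^{-K}n^{-K/k}$ for a large constant $K$.

Finally, $|V|^t\le H^{2t}\le2^{2\rho st}\le2^{4\rho\ell}\le n^{\gamma/2}$. The bounds on the multiplicity and the running time follow.
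\end{proof}

\section{Hardness of approximate EMD matching}\label{sec:hard}

Fix a gap encoding of $(A,B)$, and let $Y=B\times[W]$. Call a pair $(a,z)\in A\times Y$ \emph{tight} if $x(a)\cdot y(z)=0$, and \emph{good} if $x(a)\cdot y(z)<\eta\Lambda$. Every $a\in S$ belongs to a tight pair. Every good pair $(a,(b,w))$ has $a\cdot b=0$, and so certifies that $a\in S$.

An \emph{$m$-matcher} is a randomized procedure that receives a list of $2m$ elements of $A$ and a list of $2m$ elements of $Y$. It returns a matching between the positions of the two lists that consists of good pairs. Whenever the lists admit a matching of $m$ tight pairs, the expected size of its output must be at least $m/4$.

We first build a matcher from an EMD algorithm. As in \cite{Roh19}, which follows \cite{BI15}, auxiliary points cap the cost of leaving a vector without a good partner.

\begin{lemma}\label{lem:matcher}
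Suppose that the encoding has dimension at most $d-5$, and that $\epsilon\le\eta/40$. Then an $m$-matcher can be implemented in $mdn^{o(1)}$ time plus one call to $(1+\epsilon)$-approximate EMD matching on $4m$ points per side in $\mathbb{Z}^d$, with coordinates of size $O(\sqrt d/\eta)$.

If instead $\eta$ is a constant and the encoding has dimension $n^{o(1)}$, the same holds with points in $\{0,1\}^d$, provided that $d\ge C'\log(4m)$ and $\epsilon\le1/C'$ for a constant $C'=C'(\eta)$.
\end{lemma}

\begin{proof}
Divide all encoding vectors by $\sqrt\Lambda$, so that they lie in the unit ball. Map each vector $x$ of the first list and each vector $y$ of the second list to
\begin{align*}
p(x)&=\tfrac12\Bigl(x,\ \sqrt\eta,\ \sqrt{2-\eta-\norm{x}^2},\ 0,\ 0,\ 0\Bigr),\\
q(y)&=\tfrac12\Bigl(-y,\ \sqrt\eta,\ 0,\ \sqrt{2-\eta-\norm{y}^2},\ 0,\ 0\Bigr).
\end{align*}
Add $2m$ copies of $\frac12(0,\dots,0,\sqrt2,0)$ to the first side and $2m$ copies of $\frac12(0,\dots,0,0,\sqrt2)$ to the second. All points have squared norm $1/2$, and
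\[
\norm{p(x)-q(y)}^2=1-\tfrac12(\eta-x\cdot y).
\]
With $g=1-\sqrt{1-\eta/2}\ge\eta/4$, the edges between the two sides therefore satisfy:
\begin{itemize}
\item an edge at an auxiliary point has length $1$, and a tight pair has length $1-g$;
\item a good pair has length at least $1-g$, and every other edge has length at least $1$.
\end{itemize}
Round the points to a grid of side $\Theta(\eta/\sqrt d)$, so that each length changes by at most $g/100$. After rescaling to integers and padding to dimension $d$, call the EMD algorithm. Return the good pairs in its matching.

Suppose that there is a matching of $m$ tight pairs. Completing it by edges at auxiliary points shows that the rounded optimum is at most $4m-gm+0.04gm\le4m$. A perfect matching with $h$ good pairs has rounded length at least $4m-gh-0.04gm$. So if the call succeeds, then
\[
4m-gh-0.04gm\le4m-gm+0.04gm+4\epsilon m.
\]
As $\epsilon\le g/10$, this gives $h\ge m/2$. The expected output size is thus at least $m/4$.

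For the Boolean version, replace each unrounded point by the signs of its inner products with $d$ independent Gaussian vectors. Two points at angle $\theta$ differ in each sign with probability $\theta/\pi$ \cite{Cha02}. Their new distance, divided by $\sqrt{d/2}$, is therefore concentrated around $\sqrt{2\theta/\pi}$. This quantity is a strictly increasing function of the old distance, and equals $1$ when the old distance is $1$. So it satisfies the two properties above with some constant $g=g(\eta)>0$. If $C'$ is large, then $\epsilon\le g/10$, and by Hoeffding's inequality all normalized distances are within $g/100$ of these values with probability at least $0.9$. The same calculation now gives $h\ge m/2$ with probability at least $1/2$.
\end{proof}

A matcher is useful only when a constant fraction of \emph{both} lists can be matched. Our instances are far from this. Perhaps only one of the $W$ representatives of a vector has a partner, and most vectors of $B$ may have no partner at all. An approximation algorithm is free to overlook so few pairs. A similar imbalance is what forces $\epsilon=n^{-\Omega(1)}$ in \cite{Roh19}, and a larger gap does not remove it.

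The remedy is to find a small random sample of the tight pairs by brute force. We call these \emph{decoys}. We cut the instance into small blocks, and add the same decoys to every pair of blocks. The matcher must now return many pairs. Since it has no memory between calls, it cannot tell a decoy from an unknown pair that happens to be present. Hence it returns the unknown pairs about as often as the decoys. Placing an unsolved instance among solved ones is familiar from direct product theorems (see \cite{IJKW10}). Here the saving comes from paying for the decoys once and using them in many calls.

\begin{lemma}\label{lem:decoy}
Let $\alpha\in(0,1)$ be a constant, and let $m=\lfloor n^{\alpha/3}\rfloor$. Suppose we have a gap encoding of $(A,B)$ with dimension $n^{o(1)}$ and multiplicity $W$, and an $m$-matcher that runs in time $\tau\ge m$. Then with high probability we can find an orthogonal partner for all but $n^\alpha$ elements of $S$, in time
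\[
Wn^{2+o(1)}\left(\frac m{n^\alpha}+\frac\tau{m^2}\right).
\]
\end{lemma}

\begin{proof}
We may assume that the matcher begins by shuffling its two lists independently and uniformly. For $a\in S$, let $\pi(a)$ be the first element of $Y$ that forms a tight pair with $a$.

The algorithm \emph{marks} elements of $A$ for which it has found a good pair, so only elements of $S$ are ever marked. It runs for $O(\log n)$ rounds. Let $U$ be the set of elements of $A$ that are unmarked at the start of a round; this set stays fixed during the round. If $|U|\le n^\alpha$, stop. Otherwise:
\begin{enumerate}
\item Draw $\lceil20mn^{1-\alpha}\rceil$ independent uniform elements of $U$. For each one, scan $Y$ to decide whether it lies in $S$, and if so to compute $\pi$. Let $a_0,\dots,a_m$ be the first $m+1$ draws that lie in $S$. If there are fewer, end the round.
\item Draw independent uniform elements $z_1,\dots,z_{m-1}$ of $Y$. By brute force, mark every element of $U$ that forms a good pair with one of $\pi(a_0),\dots,\pi(a_m),z_1,\dots,z_{m-1}$.
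\item Order $U$ and $Y$ independently at random. Cut each into blocks of size $m$, discarding an incomplete last block. For every block $I$ of $U$ and every block $J$ of $Y$, run the matcher on
\[
(a_1,\dots,a_m,I)\qquad\text{and}\qquad(\pi(a_1),\dots,\pi(a_m),J),
\]
and mark every element of $A$ that it matches.
\end{enumerate}
Steps 1 and 2 compute $O(Wmn^{2-\alpha})$ inner products, and Step 3 makes at most $Wn^2/m^2$ calls. This proves the time bound.

Let $S'=S\cap U$, and suppose that $|S'|>n^\alpha$. We claim that the round marks at least $|S'|/80$ elements of $S'$ in expectation. The expected number of draws in $S'$ is at least $20m$, so Step 1 succeeds with probability at least $1/2$. Condition on its success. Then $a_0,\dots,a_m$ are independent and uniform in $S'$.

Consider an \emph{ideal call}, in which the matcher receives
\[
(a_0,\dots,a_m,u_1,\dots,u_{m-1})\qquad\text{and}\qquad(\pi(a_0),\dots,\pi(a_m),z_1,\dots,z_{m-1}).
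\]
Here the $a_i$, $u_i$ and $z_i$ are independent and uniform in $S'$, $U$ and $Y$ respectively. Let $p$ be the probability that the position holding $a_0$ is matched, and $p'$ the probability that the position holding $u_1$ is matched. Because the lists are shuffled, each $a_i$ is matched with probability $p$ and each $u_i$ with probability $p'$. The lists always admit a matching of $m$ tight pairs, so
\[
(m+1)p+(m-1)p'\ge m/4.
\]
Hence $\max\{p,p'\}\ge1/8$.

Suppose first that $p'\ge1/8$. Then a uniform element of $U$ forms a good pair with some member of the second ideal list with probability at least $1/8$. The list in Step 2 has exactly this distribution. So Step 2 marks at least $|U|/8\ge|S'|/8$ elements of $U$ in expectation, and all of them lie in $S'$.

Suppose instead that $p\ge1/8$. Let $a^*$ be uniform in $S'$ and independent of the round. The probability that Step 3 discards neither $a^*$ nor $\pi(a^*)$ is at least $1/4$, and it does not depend on the values of $a^*,a_1,\dots,a_m$. Conditioned on this event, those $m+1$ elements are therefore still independent and uniform in $S'$. Given them, the rest of the block containing $a^*$ is a uniform sample without replacement from $U\setminus\{a^*\}$. Independently, the same holds for the block containing $\pi(a^*)$ in $Y$. Replacing these samples by independent uniform draws from $U$ and $Y$ changes their distribution by at most
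\[
\frac{m^2}{|U|}+\frac{m^2}{|Y|}\le2n^{-\alpha/3}
\]
in total variation. After this replacement, the call on these two blocks is an ideal call with $a^*$ in the role of $a_0$. So $a^*$ is marked with probability at least $\frac14(\frac18-2n^{-\alpha/3})\ge\frac1{40}$. This proves the claim in both cases.

Let $\Phi$ be the number of unmarked elements of $S$ if that number exceeds $n^\alpha$, and $0$ otherwise. By the claim, each round multiplies $\mathbb{E}[\Phi]$ by at most $79/80$. Initially $\Phi\le n$. By Markov's inequality, $\Phi=0$ with high probability after $O(\log n)$ rounds.
\end{proof}

We now combine the three lemmas. Note that the exponent in the conclusion does not depend on $c$.

\begin{theorem}\label{thm:reduction}
For all $\alpha,\delta\in(0,1)$ and $c\ge1$ there is a constant $C$ with the following property. Suppose that $d,\epsilon$ satisfy \eqref{eq:range} and that $(1+\epsilon)$-approximate EMD matching in $d$ dimensions can be solved in $O(n^{2-\delta})$ time. Then Find-OV in $c\log n$ dimensions can be solved with additive error $n^\alpha$ in $O(n^{2-\alpha\delta/5})$ time, with an orthogonal partner reported for each output vector. If $d\ge C\log n$, the EMD algorithm need only work on $\{0,1\}^d$.
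\end{theorem}

\begin{proof}
Put $\gamma=\alpha\delta/12$, and take $K$ from Lemma~\ref{lem:encode}. Let $m=\lfloor n^{\alpha/3}\rfloor$, $d=d(4m)$ and $\epsilon=\epsilon(4m)$. If $C\ge K+10$, then $k=d-5$ is at least $K$ and at least $d/2$. Lemma~\ref{lem:encode} therefore gives an encoding with dimension at most $d-5$ and gap $\eta\ge2^{-K}n^{-2K/d}$.

By \eqref{eq:range}, we have $\epsilon\le1/C$ and $\epsilon\le(4m)^{-C/d}\le n^{-\alpha C/(3d)}$. Taking the geometric mean of these bounds, we get for large $C$
\[
\epsilon\le C^{-1/2}n^{-\alpha C/(6d)}\le\eta/40 .
\]
Also $1/\eta=O(m)$ for large $C$, so the coordinates in Lemma~\ref{lem:matcher} are at most $m^2$. That lemma gives an $m$-matcher with $\tau=m^{2-\delta}n^{o(1)}$.

In the Boolean case, use $k=\lceil\log n\rceil$ instead. The encoding then has the constant gap $2^{-2K}$, and the second part of Lemma~\ref{lem:matcher} applies once $C\ge C'(2^{-2K})$.

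In either case, Lemma~\ref{lem:decoy} solves Find-OV in time
\[
n^{2+\gamma-\alpha\delta/3+o(1)}=n^{2-\alpha\delta/4+o(1)}.
\]
This also covers the time to build the encoding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Hitting Set Conjecture implies the Find-OV Conjecture, by an observation from \cite{Roh19}. Run Find-OV with additive error $\sqrt n$. If more than $\sqrt n$ vectors of $A$ are left out, one of them has no orthogonal partner. Otherwise, test the remaining vectors directly in $\tilde O(n^{3/2})$ time.

Now assume only the Find-OV Conjecture. We may take $\delta<1$. Choose $c$ so that Find-OV in $c\log n$ dimensions with additive error $\sqrt n$ has no $O(n^{2-\delta/10})$ time algorithm. The constant $C$ given by Theorem~\ref{thm:reduction} with $\alpha=1/2$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $C\ge2$ be the constant of Theorem~\ref{thm:main} for $\delta/2$. For the first part, take $\epsilon=1/C$ and $d=\lceil C\log n\rceil$. For the second, take $d\ge\max\{C,C/\beta\}$. For the third, take $\beta=\delta/(2C)$ and any $d\ge C$. With $\epsilon=n^{-C/d}$, the scheme would run in $O(n^{2-\delta/2})$ time.
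\end{proof}

\begin{remark}\label{rem:forms}
The form of the conjecture in \cite{Roh19} asserts hardness in every dimension $\omega(\log n)$. It also implies the conclusion of Theorem~\ref{thm:main}. If that conclusion fails for some $\delta<1$, Theorem~\ref{thm:reduction} gives, for each $c$, an $O(n^{2-\delta/10})$ time algorithm whose output is a list of orthogonal pairs. Simulate the first $\log n$ programs for $n^{2-\delta/20}$ steps each, and keep the output pairs that are indeed orthogonal. This single algorithm works for each $c$ once $n$ is large enough. Hence it works in some dimension $\omega(\log n)$.

One can also assume less. The identity map is a gap encoding of $r$-dimensional Boolean vectors with gap $1/r$. So if HS requires $n^{2-o(1)}$ time in $\log^cn$ dimensions, Lemmas~\ref{lem:matcher} and~\ref{lem:decoy} give the same bound for EMD matching with $d$ and $1/\epsilon$ both $O(\log^cn)$.
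\end{remark}

\section{Approximate EMD matching from Find-OV}\label{sec:converse}

In this section we assume statement (c) of Theorem~\ref{thm:equiv}, with constants $\alpha,\delta\in(0,1)$, and we put
\[
\gamma=\min\{\delta,1-\alpha\}/9 .
\]

Our algorithm solves a flow problem on a random subgraph, adds the pairs that violate the optimal potential, and repeats. This is in the spirit of Clarkson's algorithm for linear programming \cite{Cla95} and of Assadi's for matchings \cite{Ass24}. The closest earlier work is \cite{BCJW25}, which approximates the dual of EMD using a closest pair algorithm. Our subroutine is weaker, since it may miss polynomially many pairs, and these could carry most of the cost. We handle this by treating the long edges of a crude matching by brute force.

We begin by turning Find-OV into a listing procedure.

\begin{lemma}\label{lem:list}
Suppose that two lists of $2n$ Boolean vectors in $O(\log n)$ dimensions have at most $n^{1+\gamma+o(1)}$ orthogonal pairs. With high probability, in $n^{2-2\gamma+o(1)}$ time, we can list a set of orthogonal pairs such that the unlisted ones involve only $O(n^{1-3\gamma})$ vectors of the first list.
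\end{lemma}

\begin{proof}
Cover each list by $O(n^{3\gamma})$ blocks of size $N=\lceil n^{1-3\gamma}\rceil$, with each vector in at most two blocks. On each pair of blocks, run the Find-OV algorithm $O(\log n)$ times. With high probability at least $60\%$ of the runs are correct. Keep the vectors reported by more than $40\%$ of the runs. Each of these has a partner in the opposite block. A vector that has a partner but is not kept is omitted by correct runs that make up at least $20\%$ of all runs. So there are at most $5N^\alpha$ such vectors.

For each kept vector, scan the opposite block and list all its partners there. Every scan finds an orthogonal pair, and each pair is found at most four times. The scans therefore take $n^{1+\gamma+o(1)}N=n^{2-2\gamma+o(1)}$ time. The calls to Find-OV take $n^{6\gamma+2-\delta+o(1)}\le n^{2-3\gamma+o(1)}$ time. The unlisted pairs involve $O(n^{6\gamma+\alpha})=O(n^{1-3\gamma})$ vectors of the first list.
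\end{proof}

Next we normalize the EMD instance $(A,B)$. If the two lists agree as multisets, there is nothing to do. Otherwise the optimum is at least $1$. Multiply all coordinates by $n^4$, and append a coordinate equal to $ni$ to the $i$th of the $2n$ points. Any two points are now at distance at least $n$. Define the integer metric
\[
\lambda(x,y)=\lceil\norm{x-y}\rceil\le(1+1/n)\norm{x-y}.
\]
The $\lambda$-length of a perfect matching is $n^4$ times its original length, plus $O(n^3)$. So it suffices to approximate $\OPT$, the least $\lambda$-length of a perfect matching.

We also need a crude spanner, for which a standard construction suffices. By the Johnson--Lindenstrauss lemma, project the points to $k=O(\log n)$ dimensions with distortion at most $2$. For each of the $O(\log n)$ relevant powers of two $r$, take $O(\log n)$ randomly shifted grids of side $2kr$, and join the points in each cell by a star. Two points at projected distance in $(r/2,r]$ share a cell of each such grid with probability at least $1/2$. They are then joined by a path of length $O(k^{3/2}r)$. With high probability we obtain a graph $G_0$ with $\tilde O(n)$ edges in which any two points $x,y$ are joined by a path of $\lambda$-length at most $\kappa\lambda(x,y)$, where $\kappa=O(\log^{3/2}n)$.

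Fix a constant $\xi\le1/8$. For an integer-valued function $f$ on the points, call an ordered pair $(x,y)$ \emph{violated} if $f(x)-f(y)>\lambda(x,y)$. Call it \emph{strongly violated} if $f(x)-f(y)>(1+10\xi)\lambda(x,y)$. Call $f$ \emph{tame} if it vanishes at the first point and $|f(x)-f(y)|\le\kappa\lambda(x,y)$ for all $x,y$. Up to an additive constant, an optimal potential of any graph containing $G_0$ is tame.

To find the strongly violated pairs, we express nearness by orthogonality, following Chen and Williams \cite{CW19}.

\begin{lemma}\label{lem:violated}
Let $f$ be tame, with at most $n^{1+\gamma}\log^2n$ violated pairs. With high probability, in $n^{2-\gamma+o(1)}$ time, we can list a set of violated pairs such that the unlisted strongly violated pairs have at most $n^{1-2\gamma+o(1)}$ distinct first points.
\end{lemma}

\begin{proof}
Let $r$ range over the $O(\log n)$ relevant powers of $1+\xi$, and put $g_r(x)=\lfloor f(x)/(\xi r)\rfloor$. A strongly violated pair with $r/(1+\xi)<\norm{x-y}\le r$ has $(1+8\xi)r<f(x)-f(y)\le2\kappa r$. Hence the integer $j=g_r(x)-g_r(y)$ satisfies
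\begin{equation}\label{eq:shift}
1/\xi+7\le j\le2\kappa/\xi+1 .
\end{equation}
Conversely, if $g_r(x)-g_r(y)$ satisfies \eqref{eq:shift}, then $f(x)-f(y)>(1+6\xi)r$. If in addition $\norm{x-y}\le(1+\xi)r$, the pair is violated.

For each $r$, hash a point $x$ to $\lfloor(z\cdot x)/r+u\rfloor$, where $z$ is a standard Gaussian vector and $u$ is uniform in $[0,1)$. The collision probability is a fixed, strictly decreasing function of $\norm{x-y}/r$ \cite{DIIM04}. Give each hash value an independent random bit, and repeat the process $\ell=O(\log n)$ times. By Hoeffding's inequality, there is a threshold $\tau$ such that with high probability the resulting sketches differ in at most $\tau$ bits whenever $\norm{x-y}\le r$, and in more than $\tau$ bits whenever $\norm{x-y}>(1+\xi)r$.

Cut the sketches into pieces of $L$ bits, where the constant $L$ satisfies $(L+1)^{\lceil\ell/L\rceil}\le n^\gamma$. Enumerate $r$, an integer $j$ satisfying \eqref{eq:shift}, and one integer $\tau_i\in\{0,\dots,L\}$ per piece with $\sum_i\tau_i\le\tau$. There are $n^{\gamma+o(1)}$ choices. For each choice, we build a first list with a vector for every point $x$, and a second list with a vector for every point $y$:
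\begin{itemize}
\item For each piece $i$ and each $\sigma\in\{0,1\}^L$ there is one coordinate. It is $1$ for $x$ if the $i$th piece of $x$ equals $\sigma$. It is $1$ for $y$ if the Hamming distance from $\sigma$ to the $i$th piece of $y$ is not $\tau_i$.
\item Write $g_r(x)$ and $g_r(y)+j$ with $O(\log n)$ bits each. Encode a bit $\beta$ as $(\beta,1-\beta)$ for $x$, and as $(1-\beta,\beta)$ for $y$.
\end{itemize}
These vectors have dimension $O(\log n)$. They are orthogonal exactly when $g_r(x)-g_r(y)=j$ and, for every $i$, the $i$th pieces differ in $\tau_i$ bits. Thus every orthogonal pair is violated, and every strongly violated pair is orthogonal for some choice. Apply Lemma~\ref{lem:list} to each choice.
\end{proof}

\begin{theorem}\label{thm:algorithm}
For every constant $\epsilon>0$, $(1+\epsilon)$-approximate EMD matching in $n^{o(1)}$ dimensions can be solved in $n^{2-\gamma+o(1)}$ time.
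\end{theorem}

\begin{proof}
Take $\xi=\min\{1/8,\epsilon/20\}$ and $T=\lceil\kappa/\xi\rceil$. The algorithm is as follows.
\begin{enumerate}
\item Apply Theorem~\ref{thm:flow} to $G_0$, obtaining a perfect matching $M_0$ of length at most $\kappa\,\OPT$. Call the endpoints of its $\lceil n^{1-\gamma}\rceil$ longest edges \emph{hubs}.
\item Form $G_1$ from $G_0$ by adding every pair that contains a hub, and adding every other pair independently with probability $n^{-\gamma}$.
\item For $t=1,\dots,T$, compute a tame optimal potential $f_t$ of $G_t$. Form $G_{t+1}$ by adding the pairs that Lemma~\ref{lem:violated} lists for $f_t$.
\item Output a perfect matching of length at most $\cost(G_T)$.
\end{enumerate}

There are $2^{O(n\log n)}$ tame functions. If a fixed one has more than $n^{1+\gamma}\log^2n$ violated pairs, then $G_1$ contains none of these pairs with probability at most $e^{-n\log^2n}$. No edge of $G_1$ is violated by any $f_t$. So by a union bound, with high probability every $f_t$ meets the hypothesis of Lemma~\ref{lem:violated}. Also, with high probability all the graphs have $O(n^{2-\gamma})$ edges. This gives the time bound.

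Let $Z$ be the set of first points of the strongly violated pairs that go unlisted in some round. Then $|Z|\le n^{1-2\gamma+o(1)}$. Pairs containing a hub are never violated, so $Z$ contains no hub. Let $\bar f=\frac1T\sum_tf_t$. If $x\notin Z$, a pair $(x,y)$ is strongly violated in at most one round, because it is an edge from then on. Since each $f_t$ is tame,
\begin{equation}\label{eq:average}
\bar f(x)-\bar f(y)\le(1+10\xi+\kappa/T)\lambda(x,y)\le(1+11\xi)\lambda(x,y)\qquad\text{for }x\notin Z.
\end{equation}

Let $M_Z$ consist of the edges $(a,b)\in M_0$ with $a\in Z$, and let $\Delta$ be its total length. None of these edges is among the $\lceil n^{1-\gamma}\rceil$ longest edges of $M_0$. Hence
\[
\Delta\le|Z|\cdot\kappa\,\OPT/n^{1-\gamma}\le n^{-\gamma+o(1)}\OPT .
\]
The union of $M_Z$ with an optimal matching consists of alternating cycles and alternating paths. The paths join the points of $A$ not covered by $M_Z$ to the points of $B$ not covered by $M_Z$. Replacing each path by one edge gives a perfect matching $M'$ of these points. By the triangle inequality, its length is at most $\OPT+\Delta$. No endpoint of $M'$ in $A$ lies in $Z$.

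The costs $\cost(G_t)$ are non-increasing. Using \eqref{eq:average} on $M'$ and tameness on $M_Z$, we get
\begin{align*}
\cost(G_T)\le\frac1T\sum_{t=1}^T\cost(G_t)&=\sum_{(a,b)\in M'\cup M_Z}\bigl(\bar f(a)-\bar f(b)\bigr)\\
&\le(1+11\xi)(\OPT+\Delta)+\kappa\Delta\le(1+12\xi)\OPT .
\end{align*}
Undoing the normalization, the output is a $(1+\epsilon)$-approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Theorem~\ref{thm:reduction}, with $\epsilon=1/C$ and $d=\lceil C\log n\rceil$, shows that (a) implies (b). Clearly (b) implies (c). Since $\gamma$ does not depend on $\epsilon$, Theorem~\ref{thm:algorithm} shows that (c) implies (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AVW16} A. Abboud, V. Vassilevska Williams, and J. Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. In \emph{SODA}, 2016.

\bibitem{AZ23} A. Andoni and H. Zhang. Sub-quadratic $(1+\epsilon)$-approximate Euclidean spanners, with applications. In \emph{FOCS}, 2023.

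\bibitem{Ass24} S. Assadi. A simple $(1-\epsilon)$-approximation semi-streaming algorithm for maximum (weight) matching. In \emph{SOSA}, 2024.

\bibitem{ABRR25} A. Azarmehr, S. Behnezhad, M. Roghani, and A. Rubinstein. Tight pair query lower bounds for matching and Earth Mover's Distance. arXiv:2510.16351, 2025.

\bibitem{BI15} A. Backurs and P. Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). In \emph{STOC}, 2015.

\bibitem{BCJW25} L. Beretta, V. Cohen-Addad, R. Jayaram, and E. Waingarten. Approximating high-dimensional Earth Mover's Distance as fast as closest pair. arXiv:2508.06774, 2025.

\bibitem{BNW22} A. Bernstein, D. Nanongkai, and C. Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. In \emph{FOCS}, 2022.

\bibitem{Cha02} M. Charikar. Similarity estimation techniques from rounding algorithms. In \emph{STOC}, 2002.

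\bibitem{CKL22} Li Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, and S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.

\bibitem{Che18} Lijie Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. In \emph{CCC}, 2018.

\bibitem{CW19} Lijie Chen and R. Williams. An equivalence class for orthogonal vectors. In \emph{SODA}, 2019.

\bibitem{Cla95} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM}, 42(2), 1995.

\bibitem{DIIM04} M. Datar, N. Immorlica, P. Indyk, and V. Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. In \emph{SoCG}, 2004.

\bibitem{FL23} E. Fox and J. Lu. A deterministic near-linear time approximation scheme for geometric transportation. In \emph{FOCS}, 2023.

\bibitem{HM06} S. Har-Peled and M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM Journal on Computing}, 35(5), 2006.

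\bibitem{IJKW10} R. Impagliazzo, R. Jaiswal, V. Kabanets, and A. Wigderson. Uniform direct product theorems: simplified, optimized, and derandomized. \emph{SIAM Journal on Computing}, 39(4), 2010.

\bibitem{KNP19} A. B. Khesin, A. Nikolov, and D. Paramonov. Preconditioning for the geometric transportation problem. In \emph{SoCG}, 2019.

\bibitem{MIT26} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{Roh19} D. Rohatgi. Conditional hardness of Earth Mover Distance. arXiv:1909.11068, 2019.

\bibitem{Rub18} A. Rubinstein. Hardness of approximate nearest neighbor search. In \emph{STOC}, 2018. arXiv:1803.00904.

\bibitem{SXY26} B. Saha, Y. Xu, and C. Ye. Furthest pair requires quadratic time in superconstant dimension under SETH. arXiv:2606.25887, 2026.

\bibitem{Wil18} R. Williams. On the difference between closest, furthest, and orthogonal pairs: nearly-linear vs barely-subquadratic complexity. In \emph{SODA}, 2018.

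\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:gadget}}\label{app:gadget}

We find a very small gadget by exhaustive search, and enlarge it twice by the Chinese remainder construction of Chen \cite{Che18}.

\begin{proof}
We first describe the enlargement. Take an $(s,D,H)$-gadget and an integer $k\le H$. Assume that $H\ge D$, and that $H$ is large enough for $(H,H^2]$ to contain $H$ primes. Pick $k$ of these primes $p_1,\dots,p_k$. For $x=(x_1,\dots,x_k)\in\{0,1\}^{ks}$, let $\phi'(x)$ be the vector with entries in $[0,p_1\cdots p_k)$ that is congruent to $\phi(x_j)$ modulo $p_j$ for every $j$. Define $\psi'$ in the same way. Then
\[
\phi'(x)\cdot\psi'(y)\le DH^{4k}\le H^{5k}.
\]
Since $p_j>H$, the residue of this inner product modulo $p_j$ is exactly $\phi(x_j)\cdot\psi(y_j)$. Let $V'$ consist of the integers in $[0,H^{5k}]$ whose residues modulo $p_1,\dots,p_k$ all lie in $V$. Then $(\phi',\psi',V')$ is a $(ks,D,H^{5k})$-gadget.

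Now choose $L\ge\max\{L_0,2\}$ so that $h=\lceil K_0\sqrt L\log L\rceil$ satisfies $50h\le\rho L$, and put $D=w_0L$. For large $s$, set
\[
b=\lceil\log\log s\rceil+1,\qquad k_1=\lceil\log s\rceil,\qquad k_2=\lceil s/(Lbk_1)\rceil .
\]
A gadget remains a gadget when its bound $H$ is increased. So by Theorem~\ref{thm:sxy}, an $(Lb,D,2^{hb})$-gadget exists. It has a description of $\polylog(s)$ bits, which can be checked in $\polylog(s)$ time. Exhaustive search therefore finds one in $2^{\polylog(s)}$ time.

Since $k_1\le2^{hb}$ and $k_2\le s\le2^{5hbk_1}$, we can enlarge this gadget first by $k_1$ and then by $k_2$. All primes involved have $\polylog(s)$ bits, so they can also be found in $2^{\polylog(s)}$ time. The result is an $(Lbk_1k_2,\ D,\ 2^{25hbk_1k_2})$-gadget that can be evaluated in $\poly(s)$ time.

For large $s$ we have $s\le Lbk_1k_2\le2s$. Hence its bound is at most $2^{50hs/L}\le2^{\rho s}$. Padding inputs with zeros gives the required gadget on $s$ bits.
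\end{proof}

\end{document}
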